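\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newtheorem*{note}{Note}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\Ash}{A^{\natural}}
\newcommand{\Ksh}{K^{\natural}}
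\newcommand{\Ah}{\widehat{A}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A structure theorem for coherent $\D$-modules on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnell proved that the cohomology support loci of a holonomic $\D$-module on a complex abelian variety $A$ are finite unions of linear subvarieties. We extend this structure theorem to coherent $\D$-modules whose characteristic variety has dimension at most $\dim A+d$, for any $d$. Outside the degrees $0,\dotsc,d$, each component lies in a family of linear subvarieties, with explicit bounds on their codimension and on the number of parameters. In the degrees $1,\dotsc,d$, every closed subset occurs. On a simple abelian variety, we obtain the complete list of possible loci in each nonzero degree.
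\end{abstract}
\maketitle

\section{Overview of the paper}

\subsection{Introduction}

Let $A$ be a complex abelian variety of dimension $g$. Line bundles with integrable connection on $A$ form an algebraic group $\Ash$ of dimension $2g$; we write $L_z$ for the connection corresponding to $z\in\Ash$. For a left $\D_A$-module $\M$, let $\HH^k(\M)$ be the hypercohomology of its de Rham complex, which sits in degrees $-g,\dotsc,0$. If $\M$ is coherent, the groups $\HH^k(\M\otimes L_z)$ are computed by the derived fibers of a coherent complex $\FM_A(\M)$ on $\Ash$, the Fourier-Mukai transform of Laumon \cite{Lau} and Rothstein \cite{Rot}. The \emph{cohomology support loci}
\[
 S^k_m(\M)=\bigl\{z\in\Ash \bigm| \dim\HH^k(\M\otimes L_z)\geq m\bigr\},
 \qquad S^k(\M)=S^k_1(\M),
\]
are therefore closed algebraic subsets.

Each abelian subvariety $K\subseteq A$ gives a restriction morphism $q_K\colon\Ash\to\Ksh$. Its fibers have codimension $2\dim K$ and are called \emph{linear subvarieties}. Schnell's structure theorem \cite{Sch11,Sch15}, which continues work of Green-Lazarsfeld \cite{GL} and Simpson \cite{Sim}, says that for \emph{holonomic} $\M$, the components of $S^k_m(\M)$ are linear, of codimension at least $2|k|$. The proof uses the constructibility of the de Rham complex to make these loci algebraic in the character variety as well, and then applies Simpson's theorem on bialgebraic sets. Constructibility fails for non-holonomic modules. Yet $\FM_A$ is an equivalence on the whole coherent derived category, so one would like an answer to the following.

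\begin{question}
Which subsets of $\Ash$ are cohomology support loci of coherent $\D_A$-modules? How far from linear can they be?
\end{question}

We show that the failure of linearity is controlled by the failure of holonomicity.

\begin{note}
The closest earlier work is the following.
\begin{enumerate}
\item Generic vanishing for perverse sheaves is also due to Kr\"amer and Weissauer \cite{KW}. Later extensions treat complex tori and general coefficients \cite{BSS}, semi-abelian varieties \cite{LMW}, and positive characteristic \cite{RS}. They all concern constructible objects.
\item The degeneration of connections to Higgs bundles that we use comes from Schnell's proof of generic vanishing in \cite{Sch11}. For the relation between characteristic varieties and support loci in the constructible case, see \cite{DHL}.
\item Proposition~\ref{prop:cone} is an analogue of the formula of Draisma, Rau, and Yuen for the dimension of an amoeba \cite{DRY}. Its proof borrows the order-by-order method of Ueda \cite{Ued}.
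\end{enumerate}
\end{note}

\subsection{Results about coherent $\D$-modules}

\begin{definition}
The \emph{defect} of a nonzero coherent $\D$-module $\M$ on a smooth variety $X$ is $\dim\Ch(\M)-\dim X$, where $\Ch(\M)\subseteq T^*X$ is the characteristic variety.
\end{definition}

Thus $\M$ is holonomic exactly when its defect is zero. For an irreducible closed subset $Z\subseteq\Ash$, let $Z_K$ be the closure of $q_K(Z)$. Then $Z$ lies in a family of parallel linear subvarieties parametrized by $Z_K$. Let $s$ be the number of simple isogeny factors of $A$, counted with multiplicity.

\begin{theorem}\label{thm:main}
Let $\M$ be a coherent $\D_A$-module of defect at most $d$. Let $k$ be an integer outside the interval $[0,d]$, and let $\ell=\max(-k,k-d)$ be its distance from that interval. Let $Z\subseteq S^k(\M)$ be an irreducible closed subset.
\begin{enumerate}[label=(\alph*)]
\item There is an abelian subvariety $K\subseteq A$ with
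\[
 \dim Z_K\leq\min(d,\ \dim K-\ell)+(s-1)d.
\]
\item Let $0=A_0\subset\dotsb\subset A_s=A$ be any chain of abelian subvarieties with simple quotients. Put $g_i=\dim A_i/A_{i-1}$ and $h_i=\dim Z_{A_i}-\dim Z_{A_{i-1}}$. Then there is a subset $I\subseteq\{1,\dotsc,s\}$ with
\[
 \sum_{i\in I}h_i\leq\min\Bigl(d,\ \sum_{i\in I}g_i-\ell\Bigr).
\]
\item There is an abelian subvariety $K\subseteq A$ with $\dim Z_K\leq\dim K-\ell$.
\end{enumerate}
\end{theorem}

For $d=0$, part (a) places $Z$ in a single linear subvariety of codimension at least $2|k|$. Schnell's theorem on linearity follows in a few lines (see \S\ref{sub:proof}), with no use of constructibility or of Simpson's theorem. For $d>0$, nonlinear loci do occur, and in the degrees $1,\dotsc,d$ there is no constraint at all.

\begin{theorem}\label{thm:exist}
Let $d\geq0$ and $|k|\leq g$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $k\notin[0,d]$. Let $K\subseteq A$ be an abelian subvariety, and $Y\subseteq\Ksh$ an irreducible closed subset with $\dim Y\leq\min(d,\dim K-\ell)$. Then $q_K^{-1}(Y)=S^k(\M)$ for a coherent $\D_A$-module $\M$ of defect at most $d$.
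\item Suppose that $1\leq k\leq d$. Then every closed subset of $\Ash$ equals $S^k(\M)$ for a coherent $\D_A$-module $\M$ of defect at most $d$.
\end{enumerate}
\end{theorem}

Since direct sums produce unions, the two theorems settle the question on simple abelian varieties in every nonzero degree.

\begin{corollary}
Let $A$ be simple and $0<|k|\leq g$. A nonempty closed subset $Z\subseteq\Ash$ equals $S^k(\M)$ for a coherent module of defect at most $d$ if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $k<0$ and $\dim Z\leq\min(d,g+k)$;
\item $1\leq k\leq d$;
\item $k>d$ and $\dim Z\leq d$.
\end{enumerate}
\end{corollary}

\subsection{What remains open}

Let $|k|\leq g$ and $k\notin[0,d]$. We expect that an irreducible closed subset $Z$ lies in $S^k(\M)$, for some $\M$ of defect at most $d$, if and only if
\begin{equation}\label{eq:star}
 \dim Z_K\leq\min(d,\ \dim K-\ell)\quad\text{for some abelian subvariety $K\subseteq A$.}
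\end{equation}
By Theorem~\ref{thm:exist}, this condition is always sufficient. Theorem~\ref{thm:main} shows that it is necessary in the following cases:
\begin{enumerate}[label=(\roman*)]
\item $d=0$, or $A$ is simple, by part (a);
\item $A$ is a product of simple factors and $Z$ is a corresponding product, by part (b);
\item $d\geq g-\ell$, by part (c).
\end{enumerate}
The last case covers the class of all coherent modules, in every negative degree. We do not prove necessity in general: part (a) gives \eqref{eq:star} only up to the error term $(s-1)d$, and part (b) gives it without error only for the successive fibers of $Z$.

Here is the plan of the proof. We let a connection in $Z$ tend to infinity in the direction of a one-form $\omega$. Cohomology in degree $k$ then forces the fiber of $\Ch(\M)$ over $\omega$ to have dimension at least $k$. The symplectic form has rank at most $2d$ on $\Ch(\M)$, which bounds the rank of the pairing between this fiber and the variation of $\omega$. For $k>d$, that bound produces an abelian subvariety.

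\section{Subvarieties and one-forms}

\subsection{Asymptotic directions}

Put $V=H^0(A,\Omega^1_A)$ and $\Ah=\Pic^0(A)$. As in \cite{Sch11}, let $\pi\colon E(A)\to\Ah$ be the vector bundle that parametrizes line bundles with integrable $\lambda$-connection. The function $\lambda\colon E(A)\to\CC$ has fibers $\lambda^{-1}(1)=\Ash$ and $\lambda^{-1}(0)=\Ah\times V$, and there is a tautological $\lambda$-connection on $A\times E(A)$.

Writing a $\lambda$-connection as $(\bar\partial+a,\lambda\partial+v)$ identifies the complex manifold $E(A)$ with the quotient of $\overline V\times V\times\CC$ by the transformations
\begin{equation}\label{eq:deck}
 (a,v,\lambda)\mapsto(a-\bar\gamma,\ v+\lambda\gamma,\ \lambda),
\end{equation}
where $\gamma$ runs through the $(1,0)$-parts of the classes in $H^1(A,2\pi i\mathbb Z)$.

For an irreducible closed subset $Z\subseteq\Ash$, let $\widetilde Z$ be the closure of $\CC^*\cdot Z$ in $E(A)$. Its fiber $Z_0\subseteq\Ah\times V$ over $\lambda=0$ is nonempty, of dimension $\dim Z$. We denote by $W(Z)$ the image of $Z_0$ in $V$.

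\begin{proposition}\label{prop:cone}
For each irreducible component $W$ of $W(Z)$, there is an abelian subvariety $K\subseteq A$ with $\dim Z_K+\dim A/K\leq\dim W$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Make the base change $\lambda=t^m$ in $\widetilde Z$ and normalize. The result is an irreducible normal variety $Y$. For sufficiently divisible $m$, the fiber $Y_0$ over $t=0$ is generically reduced by Abhyankar's lemma, and hence reduced. Let $Y_0\to W'\to V$ be the Stein factorization. Choose a nonempty irreducible open subset $W^\circ\subseteq W'$ that is \'etale over the smooth locus of $W$.

For $w\in W^\circ$, let $F_w\subseteq Y_0$ be the fiber, which is compact and connected. Consider the smallest abelian subvariety of $\Ah$ that has a translate containing $\pi(F_w)$. Being contained in a translate of a given abelian subvariety is an open condition on $w$. After shrinking $W^\circ$, this smallest subvariety is therefore independent of $w$. Write it as $\Pic^0(B)$ with $B=A/K$. Its Lie algebra is the conjugate of $V_B=H^0(B,\Omega_B^1)\subseteq V$.

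Let $\omega\in W$ be the image of $w$. By the defining property of the Stein factorization, each holomorphic function on $Y_0$ near $F_w$ has the form $\varphi(v)$, with $\varphi$ holomorphic near $\omega$ in $V$.

\emph{Step 2.} We claim that if $f$ is holomorphic near $F_w$ in $Y$, and $f|_{Y_0}=\varphi(v)$, then $d\varphi_\omega$ vanishes on $V_B$.

By \eqref{eq:deck}, the function $v$ is single-valued modulo $t^m$. Repeatedly subtracting, dividing by $t$, and restricting to $Y_0$, we find $\varphi_0=\varphi,\varphi_1,\dotsc,\varphi_{m-1}$ with
\[
 f=\sum_{j<m}t^j\varphi_j(v)+t^mh,
\]
where $h$ is holomorphic but depends on the branch of $v$. Under \eqref{eq:deck}, both $h|_{F_w}$ and $d\varphi_\omega(\bar a)$ change by the constant $-d\varphi_\omega(\gamma)$. So $h-d\varphi_\omega(\bar a)$ is single-valued on $F_w$. It is pluriharmonic on a resolution of each component, and thus constant.

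It follows that $d\varphi_\omega(\bar a)$ is both holomorphic and antiholomorphic on these resolutions, hence locally constant. The invariant one-form on $\Ah$ given by the linear function $a\mapsto\overline{d\varphi_\omega(\bar a)}$ therefore vanishes on each component of $F_w$. As $F_w$ is connected, it vanishes on $\Pic^0(B)$. This proves the claim.

\emph{Step 3.} Taking $f=0$, we find that $V_B$ is tangent to $W$ at general points. Thus $W$ is invariant under translation by $V_B$. Fix $w$, and put $n=\dim W-\dim B$. Choose linear functions $v_1,\dotsc,v_n$ on $V/V_B=H^0(K,\Omega_K^1)$ that are local coordinates on $W/V_B$ at the image of $\omega$. The restriction map $Y\to E(K)$ sends $F_w$ to a point. Hence the $v_i$ have single-valued branches near $F_w$.

Let $f$ be holomorphic near $F_w$. Step 2, applied at all points close to $w$, shows that $f|_{Y_0}$ is a function of $v_1,\dotsc,v_n$. Subtract this function, divide by $t$, and repeat. For every $j$, we obtain
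\[
 f=\Phi_j(t,v_1,\dotsc,v_n)+t^jf_j
\]
near $F_w$, with $\Phi_j$ and $f_j$ holomorphic. Put $\eta=dt\wedge dv_1\wedge\dotsb\wedge dv_n$. On a resolution of $Y$, the germ of $df\wedge\eta$ at a point above $F_w$ is divisible by every power of $t$. Connected neighborhoods of $F_w$ are irreducible by normality, and so $df\wedge\eta=0$. On the other hand, $\eta\neq0$, because $Y_0$ is reduced and the image of a neighborhood of $F_w$ in $Y_0$ is a neighborhood of $\omega$ in $W$.

Letting $f$ run through local coordinates on $E(K)$, we conclude that the image of $Y\to E(K)$ has dimension at most $n+1$. It contains $\CC^*\cdot q_K(Z)$, and so $\dim Z_K\leq n$.
\end{proof}

\subsection{Pointwise dependent one-forms}

Let $K\subseteq A$ be an abelian subvariety. We write $F/K$ for the image in $A/K$ of a closed subset $F\subseteq A$, and $U_K$ for the image in $H^0(K,\Omega_K^1)$ of a subspace $U\subseteq V$. The next lemma is a form of Ax's theorem \cite{Ax}. We prove it by the classical argument of Castelnuovo and de Franchis.

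\begin{lemma}\label{lem:forms}
Let $F\subseteq A$ be irreducible and closed, and let $\rho$ be the rank of $U\to T_x^*F$ at a general point $x\in F$. Then $\dim F/K+\dim U_K\leq\rho$ for some abelian subvariety $K\subseteq A$.
\end{lemma}

\begin{proof}
There are only countably many abelian subvarieties $K$. We may thus choose $x$ so that $F\cap(x+K)$ has dimension $\dim F-\dim F/K$ at $x$, for all of them. The forms in $U$ are closed, so they define a foliation of $F$ near $x$. Let $\mathcal L$ be a small connected piece of the leaf through $x$; its dimension is $\dim F-\rho$. Let $Y$ be its Zariski closure, and $K$ the abelian subvariety generated by $Y-x$. Then $\dim Y\leq\dim F-\dim F/K$.

Choose a maximal collection $\omega_1,\dotsc,\omega_m\in U$ that is linearly independent at a general point of $Y$. These forms vanish on the Zariski-dense submanifold $\mathcal L$, so $m\leq\dim Y-\dim\mathcal L$. On a dense open subset of $Y$, any $\omega\in U$ can be written as $\sum f_i\omega_i$ with regular functions $f_i$. From $\sum df_i\wedge\omega_i=0$, each $df_i$ lies pointwise in the span of the $\omega_j$. Hence $f_i$ is locally constant on $\mathcal L$, and therefore constant on $Y$. An invariant one-form that vanishes on $Y$ vanishes on $K$. Thus $\dim U_K=m\leq\rho-\dim F/K$.
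\end{proof}

\section{Limits of $\D$-modules}

\subsection{Facts about the defect}

We use the following standard results about a coherent $\D$-module $\M$ of defect $d$ on a smooth variety.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The components of $\Ch(\M)$ are coisotropic \cite{Gab}.
\item\label{D2} $\M$ has a finite filtration whose quotients have equidimensional characteristic varieties \cite[\S2.3]{HTT}.
\item\label{D3} The cohomology module $\shH^{-q}\mathbf D\M$ of the dual complex vanishes unless $0\leq q\leq d$, and has defect at most $q$. Proper direct images preserve coherence and commute with $\mathbf D$ \cite[\S\S2.5--2.7]{HTT}.
\item\label{D4} For a hypersurface $H$, every coherent submodule of $\M(*H)$ has defect at most $d$.
\end{enumerate}
The last fact goes back to Bernstein \cite{Ber}, and we recall the argument. It is local, and a closed embedding reduces it to affine space, with $H=\{f=0\}$. There $\dim\Ch$ is the growth exponent for the Bernstein filtration $G_\bullet$ of the Weyl algebra \cite[\S3.2]{HTT}. The assertion follows because $G_n\cdot f^{-i}u\subseteq f^{-i-n}G_{cn}\cdot u$ for $u\in\M$, with $c$ depending only on $f$.

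\begin{lemma}\label{lem:rank}
The symplectic form $\sigma$ has rank at most $2d$ on every smooth locally closed subvariety $\Gamma\subseteq\Ch(\M)$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is irreducible. By \ref{D1}, the form $\sigma^{d+1}$ vanishes on a resolution of any component of $\Ch(\M)$. Some smooth locally closed subvariety of such a resolution dominates $\Gamma$. Generic smoothness gives $\sigma^{d+1}|_\Gamma=0$.
\end{proof}

\subsection{Lattices}

Let $R=\CC[[t]]$ and $\KK=\CC((t))$, and fix a nonzero $\lambda\in tR$. For a smooth projective complex variety $X$, let $\R_X$ be the sheaf of algebras on $X_R$ generated by $\OO_{X_R}$ and $\lambda\mathscr T_X$. It is the base change to $R$ of the Rees algebra of $\D_X$, and its rings of sections over affine open sets are noetherian. Inverting $t$ gives $\D_{X_\KK}$, and reducing modulo $t$ gives the algebra of functions on $T^*X$.

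A \emph{lattice} in a coherent $\D_{X_\KK}$-module $\N$ is a coherent $\R_X$-submodule $\N_R$ with $\N_R[1/t]=\N$. One obtains a lattice by extending to $X_R$ a coherent subsheaf that generates $\N$. We define
\[
 \Lim\N=\Supp(\N_R/t\N_R)\subseteq T^*X.
\]
This does not depend on the lattice. Indeed, it suffices to compare lattices with $t\N_R\subseteq\N_R'\subseteq\N_R$, and their reductions are extensions of the same two sheaves. A lattice induces lattices in submodules and quotients, so that
\begin{equation}\label{eq:add}
 \Lim\N=\Lim\N'\cup\Lim(\N/\N')\qquad\text{for $\N'\subseteq\N$.}
\end{equation}

Let $K\subseteq A$ be an abelian subvariety, put $B=A/K$, and let $f\colon A\times X\to B\times X$ be the projection. Consider the maps
\[
 T^*(A\times X)\xleftarrow{\ \iota\ }A\times V_B\times T^*X\xrightarrow{\ \phi\ }T^*(B\times X).
\]

\begin{lemma}\label{lem:direct}
Let $\N$ be a coherent $\D$-module on $(A\times X)_\KK$. Over each point of $\Lim\shH^jf_+\N$, the fiber of $\phi\colon\iota^{-1}(\Lim\N)\to T^*(B\times X)$ is nonempty and has dimension at least $j$.
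\end{lemma}

\begin{proof}
For a coherent $\R_{A\times X}$-module, define $f_+$ by applying $\mathbf Rf_*$ to the Koszul complex of the operators $\lambda\partial_i$, placed in nonpositive degrees, where the $\partial_i$ are a basis of $\operatorname{Lie}K$. For a coherent sheaf $\G$, this functor sends $\R_{A\times X}\otimes\G$ to $\R_{B\times X}\otimes\mathbf Rf_*\G$. Every coherent module is a quotient of such an induced module. Descending induction on $j$ therefore shows that $\shH^jf_+$ preserves coherence.

Now let $\N_R$ be a lattice. The quotient of $\shH^jf_+\N_R$ by its $t$-torsion is a lattice in $\shH^jf_+\N$. The long exact sequence for multiplication by $t$ embeds $(\shH^jf_+\N_R)/t$ into
\[
 \shH^jf_+(\N_R/t)=\shH^j\,\mathbf R\phi_*\,\mathbf L\iota^*(\N_R/t).
\]
The complex $\mathbf L\iota^*(\N_R/t)$ lies in nonpositive degrees and is supported on $\iota^{-1}(\Lim\N)$. As $\phi$ is proper, the assertion follows.
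\end{proof}

\subsection{Reduction to induced modules}\label{sub:induced}

From here through \S\ref{sub:estimate}, fix an irreducible closed subset $Z\subseteq\Ash$. Let $\kappa$ be an algebraic closure of $\CC(Z)$, and $z\in Z(\kappa)$ the generic point. The field $\kappa$ is abstractly isomorphic to $\CC$, so algebraic results about complex varieties apply over it. Let $X$ be a smooth projective complex variety, and $p\colon A\times X\to X$ the projection. For a $\D_{A\times X}$-module $\M$, put
\[
 T^k(\M)=\shH^kp_+(\M_\kappa\otimes L_z).
\]
This is a $\D$-module on $X_\kappa$, coherent if $\M$ is. The functor $T^k$ commutes with filtered colimits.

A nonzero module can have empty limit; an example is a rank one connection whose pole in $t$ has higher order than that of $1/\lambda$. The following lemma lets us avoid this.

\begin{lemma}\label{lem:induced}
Let $\M$ be coherent of defect at most $d$, and suppose that $T^k(\M)$ is nonzero of defect $d'$. Then there is a coherent $\D_{A\times X}$-module $\M'$ of defect at most $d$ such that $T^k(\M')$ has a subquotient $\D\otimes_\OO\G$, where $\G$ is a nonzero coherent sheaf on $X_\kappa$ with $\dim\Supp\G\geq d'$.
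\end{lemma}

\begin{proof}
Consider pairs $(\M',\N)$, where $\M'$ is coherent of defect at most $d$, and $\N$ is a nonzero subquotient of $T^k(\M')$ of defect $e\geq d'$. Choose one with $m=\dim\Supp\N$ minimal. By \ref{D2}, we may assume that $\Ch(\N)$ is equidimensional.

Let $\Sigma$ be an $m$-dimensional component of $\Supp\N$. By Kashiwara's equivalence, on a suitable affine open set $X^\circ\subseteq X_\kappa$, the module $\N$ is the direct image of a module $\N^\circ$ of defect $e$ on the smooth variety $\Sigma^\circ=\Sigma\cap X^\circ$. In particular, $e\leq m$. By generic freeness, we may assume that $\gr\N^\circ$ is free over $\OO_{\Sigma^\circ}$ for some good filtration.

Suppose that $e<m$. Let $H\subseteq X$ be a general hyperplane section, and put $\B=\OO(*H)/\OO$. We can take $H$ to be defined over $\CC$, since such hyperplanes are Zariski dense among those defined over $\kappa$. As $\Ch(\N^\circ)\neq T^*\Sigma^\circ$, there is a point near which $H\cap\Sigma^\circ$ is smooth and noncharacteristic for $\N^\circ$. Near that point, $\N^\circ\otimes\B$ is the direct image of the coherent module $\N^\circ|_H$. By freeness, its associated graded module is $(\gr\N^\circ)|_H$, so it again has defect $e$. Thus $\N\otimes\B$ has a coherent submodule $\N'$ of defect at least $e$, with $\dim\Supp\N'<m$.

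A coherent $\D$-module has finitely many associated points over $\OO$, and hence no torsion along a general $H$. Apply this to $\M'$, and to $T^k(\M')/\N_1$, where $\N_1\subseteq T^k(\M')$ maps onto $\N$. We find that $\N\otimes\B$ is a subquotient of $T^k(\M')\otimes\B$, and that
\[
 0\to\M'\to\M'(*H)\to\M'\otimes\B\to0
\]
is exact. Since $T^k$ commutes with localization along $H$, this sequence embeds $T^k(\M')\otimes\B$ into $T^k(\M'\otimes\B)$. Hence $\N'$ is a subquotient of $T^k(\M'')$ for some coherent $\M''\subseteq\M'\otimes\B$. By \ref{D4}, the defect of $\M''$ is at most $d$. This contradicts the minimality of $m$.

Therefore $e=m$, and some section of $\N^\circ$ has zero annihilator. After shrinking $X^\circ$, we get an embedding of $\D\otimes\OO_\Sigma$ into $\N$ over $X^\circ$. It extends to a morphism $\D\otimes\G\to\N$, where $\G\subseteq\OO_\Sigma$ is a high power of the ideal of $\Sigma\setminus\Sigma^\circ$. This morphism is injective, because $\D\otimes\G$ has no sections supported outside $X^\circ$.
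\end{proof}

\section{Results about cohomology support loci}

\subsection{The main estimate}\label{sub:estimate}

We keep the notation of \S\ref{sub:induced}. Say that $(A,Z)$ is \emph{of type $(k,d)$} if $T^j(\M)\neq0$ for some $j\geq k$, some $X$, and some coherent $\M$ of defect at most $d$.

\begin{proposition}\label{prop:key}
Let $\M$ be coherent of defect at most $d$, and suppose that $T^k(\M)$ is nonzero of defect $d'$. Let $W$ be an irreducible component of $W(Z)$. Then there are a subspace $U\subseteq V$ with $\dim U=\dim W$, and a nonempty closed subset $F\subseteq A$ with $\dim F\geq k$, that have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each irreducible component $F_i$ of $F$, there is an abelian subvariety $K_i$ with $\dim F_i/K_i+\dim U_{K_i}\leq d-d'$.
\item For each abelian subvariety $K$, the pair $(K,Z_K)$ is of type $(k-\dim F/K,\,d)$.
\end{enumerate}
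\end{proposition}

\begin{proof}
Replace $\M$ by the module $\M'$ of Lemma~\ref{lem:induced}, and let $\Lambda\subseteq A\times V\times T^*X$ be its characteristic variety. Partition the part of $\Lambda$ lying over $-W$ into finitely many smooth locally closed subvarieties $\Gamma$. Choose a smooth point $\omega\in W$ such that each $\Gamma\to-W$ is submersive along its fiber over $-\omega$. Put $U=T_\omega W$.

\emph{Passing to the limit.} Choose an arc $\Spec R\to\widetilde Z$ that sends the closed point to a point of $Z_0$ above $\omega$, and the generic point to the generic point. To construct one, substitute algebraically independent elements of $tR$ for local coordinates on a resolution of $\widetilde Z$. The arc determines a nonzero $\lambda\in tR$ and an embedding $\CC(Z)\subseteq\KK$. After replacing $t$ by a root, the subquotient $\D\otimes\G$ is defined over $\KK$.

Put $\N=\M_\KK\otimes L_z$. Take the Rees module of a good filtration on $\M$, extend scalars to $R$, and tensor with the tautological $\lambda$-connection. This gives a lattice in $\N$. Its reduction is $\gr\M$, twisted by a line bundle and translated by $\omega$. Hence $\Lim\N=\Lambda+\omega$.

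Next, extend $\G$ to an $R$-flat coherent sheaf $\G_R$. Since $X$ is projective, the support $\Sigma_0$ of $\G_R/t$ is nonempty, of dimension at least $d'$. The lattice $\R_X\otimes\G_R$ and \eqref{eq:add} show that $\Lim\shH^kp_+\N$ contains $T^*X|_{\Sigma_0}$. It therefore contains an irreducible subvariety $\Xi$ on which the symplectic form has generic rank at least $2d'$.

Partition each $\Gamma\cap(A\times\{-\omega\}\times\Xi)$ into smooth locally closed subvarieties $G$. Choose $\xi\in\Xi$ general, so that each $G\to\Xi$ is submersive along its fiber over $\xi$. Define
\[
 F=\{x\in A\mid(x,-\omega,\xi)\in\Lambda\}.
\]
By Lemma~\ref{lem:direct}, this set is nonempty and of dimension at least $k$.

\emph{Proof of (i).} A dense open subset of $F_i\times\{(-\omega,\xi)\}$ lies in one of the pieces $G\subseteq\Gamma$. At a general point, let $T_1\subseteq T_2\subseteq T_3$ be the tangent spaces of $F_i$, $G$, and $\Gamma$. The form $\sigma|_{T_2}$ is pulled back along the surjection $T_2\to T_\xi\Xi$. So $T_1$ is orthogonal to $T_2$, and $T_2$ contains a symplectic subspace $P$ of dimension $2d'$. Write $T_3=P\oplus P^\perp$; then $T_1$ is an isotropic subspace of $P^\perp$.

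Since $T_3$ maps onto $U$, the pairing $\sigma\colon T_1\times T_3\to\CC$ has the same rank $\rho$ as $U\to T_1^*$. The image of $T_1$ in the nondegenerate quotient of $P^\perp$ is thus isotropic of dimension $\rho$. Consequently $\sigma|_{T_3}$ has rank at least $2d'+2\rho$. Lemma~\ref{lem:rank} gives $\rho\leq d-d'$, and Lemma~\ref{lem:forms} gives $K_i$.

\emph{Proof of (ii).} Factor $p$ as $f\colon A\times X\to B\times X$ followed by $p'\colon B\times X\to X$, where $B=A/K$. By the Leray spectral sequence and \eqref{eq:add},
\[
 \xi\in\Lim\shH^ip'_+(\shH^jf_+\N)\qquad\text{for some $i+j=k$.}
\]
By Lemma~\ref{lem:direct} for $p'$, the set of $b\in B$ with $(b,0,\xi)\in\Lim\shH^jf_+\N$ is nonempty, of dimension at least $i$. By the same lemma for $f$, it is contained in $F/K$. So $\shH^jf_+\N\neq0$ for some $j\geq k-\dim F/K$.

Choose an abelian subvariety $K'$ such that $K\times K'\to A$ is an isogeny. The \'etale base change $K'\to B$ turns $f$ into the projection $K\times X'\to X'$, where $X'=K'\times X$. The pullback of $\M$ has the same defect as $\M$. The pullback of $L_z$ is $L_z|_K\boxtimes L_z|_{K'}$, and the second factor comes from the base, so it does not affect the vanishing of direct images. Since $q_K(z)$ is a generic point of $Z_K$, we obtain (ii).
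\end{proof}

\subsection{Proof of the structure theorem}\label{sub:proof}

We abbreviate $n_+=\max(n,0)$.

\begin{lemma}\label{lem:ac}
If $(A,Z)$ is of type $(k,d)$, there are abelian subvarieties $K'$ and $K$ with
\[
 \dim Z_{K'}+k-\dim K'\leq d
 \qquad\text{and}\qquad
 \dim Z_K+(k-\dim K)_+\leq sd.
\]
\end{lemma}

\begin{proof}
We use induction on $g$, the case $g=0$ being clear. After increasing $k$, we may apply Proposition~\ref{prop:key}. Let $F_1$ be a component of $F$ of dimension at least $k$. Then $\dim F_1/K_1\geq k-\dim K_1$, and so
\[
 \dim U\leq\dim U_{K_1}+g-\dim K_1\leq g+d-k.
\]
Proposition~\ref{prop:cone} provides $K'$ with $\dim Z_{K'}+g-\dim K'\leq\dim U$. This gives the first inequality.

For the second, let $A'=\sum K_i$. If $A'=A$, then $A$ is already the sum of at most $s$ of the $K_i$. The space $U$ embeds into the direct sum of the corresponding $U_{K_i}$. Hence $\dim Z_{K'}\leq\dim U\leq sd$, and we can take $K=K'$.

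If $A'\neq A$, then $A'$ has at most $s-1$ simple factors. As $\dim F/A'\leq d$, the pair $(A',Z_{A'})$ is of type $(k-d,d)$. By induction, some $K\subseteq A'$ satisfies
\[
 \dim Z_K+(k-d-\dim K)_+\leq(s-1)d,
\]
and this $K$ has the required property.
\end{proof}

\begin{lemma}\label{lem:b}
Let $\M$ be a coherent $\D_A$-module of defect at most $d$, and let $Z\subseteq S^k(\M)$ be irreducible and closed, for any $k\in\mathbb Z$. For every chain as in Theorem~\ref{thm:main}(b), there is a subset $I$ with
\[
 \sum_{i\in I}h_i+\Bigl(k-\sum_{i\in I}g_i\Bigr)_+\leq d.
\]
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Pulling back by an isogeny preserves the defect and the numbers $g_i$ and $h_i$. It also preserves the nonvanishing of cohomology, because of the trace map. We may therefore assume that $A=A_1\times B$.

Let $y$ be the geometric generic point of $Z_{A_1}$, with field $\kappa$, and put
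\[
 \N^j=\shH^jp_+(\M_\kappa\otimes L_y),
\]
where $p$ is the projection to $B$. Let $Z'\subseteq B_\kappa^\natural$ be an irreducible component of the fiber of $Z$ over $y$. Its invariants for the induced chain in $B_\kappa$ are $h_2,\dotsc,h_s$. By the Leray spectral sequence, $Z'\subseteq S^{k-j}(\N^j)$ for some $j\leq g_1$. Let $d'$ be the defect of $\N^j$. The inductive hypothesis, applied over $\kappa\simeq\CC$, gives $I'\subseteq\{2,\dotsc,s\}$ with
\[
 \sum_{i\in I'}h_i+\Bigl(k-j-\sum_{i\in I'}g_i\Bigr)_+\leq d'.
\]

Now apply Proposition~\ref{prop:key} to $(A_1,Z_{A_1})$ in degree $j$, with $X=B$. Since $A_1$ is simple, property (i) for a component of maximal dimension gives $j_+\leq d-d'$ or $\dim U\leq d-d'$. Proposition~\ref{prop:cone} gives $\dim U\geq\min(g_1,h_1)$. As $j\leq g_1$, we conclude that $j_+\leq d-d'$ or $h_1\leq d-d'$. Take $I=I'$ in the first case, and $I=I'\cup\{1\}$ in the second.
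\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $k=d+\ell$. Taking $X$ to be a point shows that $(A,Z)$ is of type $(k,d)$. The three assertions are then rearrangements of Lemmas~\ref{lem:ac} and~\ref{lem:b}.

Suppose that $k=-\ell$. By \ref{D3}, the space $\HH^{-\ell}(\M\otimes L_z)$ is dual to $\HH^\ell(\mathbf D\M\otimes L_z^{-1})$. Since $Z$ is irreducible, its image under inversion lies in $S^{\ell+q}(\shH^{-q}\mathbf D\M)$ for some $0\leq q\leq d$. This module has defect at most $q$. The previous case gives all three assertions with the same $\ell$ and with $q$ in place of $d$, which suffices.
\end{proof}

\begin{note}
To recover Schnell's theorem on linearity, let $\M$ be a holonomic complex. Apply part (a), with $d=0$, to the modules $\shH^j\M$. Outside a finite union of proper linear subvarieties, their twists have cohomology only in degree zero. There $\dim\HH^k(\M\otimes L_z)$ equals the Euler characteristic of $\shH^k\M$, and so is constant. Thus $S^k_m(\M)$ is either $\Ash$ or contained in that union. Its intersection with a linear subvariety is a translate of $S^k_m\bigl(f_+(\M\otimes L)\bigr)$, for a quotient $f\colon A\to B$ and a rank one connection $L$. Induction on $g$ finishes the argument.
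\end{note}

\section{Modules with prescribed support loci}

\subsection{Families of linear subvarieties}

We use two properties of the Fourier-Mukai transform from \cite{Lau}; see also \cite{Sch11}. Its inverse is
\[
 \mathscr F\mapsto\langle-1\rangle^*\mathbf Rp_{1*}(P^\natural\otimes p_2^*\mathscr F)[g],
\]
where $P^\natural$ is the tautological connection. Moreover, $\FM_A(\D_A\otimes\G)$ is the pullback to $\Ash$ of Mukai's transform \cite{Muk} of the coherent sheaf $\G$. In particular,
\[
 \HH^i\bigl((\D_A\otimes\G)\otimes L_z\bigr)\simeq H^i(A,\G\otimes L_z).
\]

\begin{proof}[Proof of Theorem~\ref{thm:exist}(a)]
Put $n=\dim K$ and $e=\dim Y$, and let $\Theta$ be a sufficiently ample line bundle on $\widehat K$. Define $\N$ by
\[
 \FM_K(\N)=\OO_Y\otimes\pi^*\Theta[-n].
\]
The sheaf $\pi_*\OO_Y$ is filtered by the degree along the fibers of $\pi$. The associated graded sheaf is the structure sheaf of the scheme-theoretic fiber $Y_0$ of $\widetilde Y$. The connection on $P^\natural$ raises degrees by at most one, and a vector field acts on the graded sheaf as the corresponding linear function on $H^0(K,\Omega^1_K)$.

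Apply Serre vanishing to the projective morphism $K\times Y_0\to T^*K$. By the inversion formula, $\N$ is a single $\D_K$-module, with a good filtration whose graded module is supported in $K\times W(Y)$. Its defect is thus at most $e$. Computing Tor at a smooth point of $Y$ gives $S^i(\N)=Y$ for $e-n\leq i\leq n$.

Put $c=(k-n)_+$. The hypotheses imply
\[
 c\leq g-n,\qquad c+e\leq d,\qquad e-n\leq k-c\leq n.
\]
Let $\alpha\colon K\times K'\to A$ be the isogeny given by a complement $K'$ of $K$. Let $\G$ be a sufficiently negative line bundle on a smooth $c$-dimensional subvariety of $K'$. Then $\D_{K'}\otimes\G$ has defect $c$, and each of its twists has nonzero cohomology exactly in degree $c$. The module
\[
 \M=\alpha_+\bigl(\N\boxtimes(\D_{K'}\otimes\G)\bigr)
\]
has defect at most $e+c\leq d$. The K\"unneth formula gives $S^k(\M)=q_K^{-1}(Y)$.
\end{proof}

\subsection{Arbitrary closed subsets}

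\begin{proof}[Proof of Theorem~\ref{thm:exist}(b)]
Let $Z\subseteq\Ash$ be closed. Since $\pi\colon\Ash\to\Ah$ is affine, a twist of $\OO_Z$ by a line bundle is the cokernel of a morphism $\pi^*\mathscr V_1\to\pi^*\mathscr V_0$, where the $\mathscr V_i$ are direct sums of ample line bundles. By \cite{Muk}, $\mathscr V_i[-g]$ is the transform of a vector bundle $\E_i$ on $A$. Because $\FM_A$ is an equivalence, we get a morphism
\[
 u\colon\D_A\otimes\E_1\to\D_A\otimes\E_0
\]
such that $\HH^g(u\otimes L_z)$ fails to be surjective exactly for $z\in Z$. The functor $\HH^k$ is right exact on modules whose support has dimension at most $k$. For $k=g$, the cokernel of $u$ is therefore the required module.

For $k<g$, put $c=g-k$. Let $X\subseteq A$ be a complete intersection of $c$ very ample divisors, with equations $f_1,\dotsc,f_c\in H^0(A,\OO(H))$. The local cohomology sheaf $\shH^c_X(\E_i)$ is the increasing union of the coherent sheaves
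\[
 \G_{i,n}=\E_i(cnH)/(f_1^n,\dotsc,f_c^n).
\]
Since $k\geq1$, the Koszul resolution and Serre vanishing show that the natural map
\[
 H^k(A,\G_{i,n}\otimes L)\to H^g(A,\E_i\otimes L)
\]
is an isomorphism for $n\gg0$ and all $L\in\Ah$.

We have $\shH^c_X(\D_A\otimes\E_i)=\D_A\otimes\shH^c_X(\E_i)$. The morphism $\shH^c_X(u)$ thus restricts to
\[
 u'\colon\D_A\otimes\G_{1,n}\to\D_A\otimes\G_{0,n'}\qquad\text{for $n'\gg n\gg0$.}
\]
By the naturality of local cohomology, the isomorphisms above identify $\HH^k(u'\otimes L_z)$ with $\HH^g(u\otimes L_z)$. The cokernel $\M$ of $u'$ is coherent and supported on $X$, so its defect is at most $k\leq d$. Right exactness gives $S^k(\M)=Z$.
\end{proof}

\end{document}
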